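\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lb}[2]{[\![#1,#2]\!]}

\title{Terminating $\hbar$-power series: exact solutions of quantum Snyder and Yang models with parameters describing spontaneous symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the $\hbar$-power series which solve the $D=4$ quantum Snyder and Yang models in the tensorial Heisenberg algebra can terminate. No series stops at the first order, but every first order solution is the beginning of an exact solution polynomial in $\hbar$. In the Snyder model exactly two Lorentz-covariant solutions stop at $\hbar^2$, and they are the only dS-covariant solutions which stop at any order. In the Yang model exactly three dS-covariant solutions stop at $\hbar^2$. We also complete explicitly the first order solutions of Lukierski and Pacho\l: the Snyder one at the order $\hbar^3$, which is the lowest compatible with Lorentz covariance, and the Yang one for all values of its four parameters.
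\end{abstract}

\section{Introduction}

A symmetry of a quantum model is broken spontaneously if it is respected by the defining relations but not by their solutions. For the noncommutative space-time of Snyder \cite{Snyder} and the noncommutative phase space of Yang \cite{Yang}, with the Lorentz generators treated as independent coordinates (see e.g. \cite{GL,MM}), these relations are the de Sitter (dS) algebras $o(4,1)$ and $o(5,1)$. In \cite{LMMP,LP} their solutions were expanded in powers of the Planck constant $\hbar$, and the $\hbar$-independent terms were interpreted as the Nambu-Goldstone (NG) parameters of spontaneous symmetry breaking (SSB). Lukierski and Pacho\l\ \cite{LP} give a Snyder solution up to $\hbar^2$ and a four-parameter family of Yang solutions up to $\hbar$.

Several results reach beyond these orders. The Weyl realization \cite{DMSS,MMK}, applied to Yang models in \cite{Weyl}, is known to all orders, but it is an infinite Bernoulli series whose sum has poles in the momenta. Lorentz-covariant Snyder solutions were parametrized up to the second order in \cite{MM}. The closed formulae of \cite{MBM} express the Snyder coordinates through noncommuting Lorentz generators, which must still be realized. Realizations of the Yang model on smaller phase spaces are known perturbatively \cite{Herm} and, for the $o(4,2)$ variant, exactly \cite{o24}; they do not contain the full set of NG parameters.

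In this paper we ask when the $\hbar$-series is finite, so that a perturbative solution becomes exact. We prove the following.
\begin{itemize}
\item[i)] In both models no solution terminates at the first order, but every first order solution has a terminating completion (Sect.~2).
\item[ii)] In the Snyder model exactly two Lorentz-covariant solutions terminate at the second order. No other dS-covariant solution terminates at any order (Sect.~3).
\item[iii)] In the Yang model exactly three dS-covariant solutions terminate at the second order (Sect.~4).
\item[iv)] The first order solutions of \cite{LP} have explicit Lorentz-covariant terminating completions. In the Snyder case the lowest possible order of such a completion is three. In the Yang case they exist for all values of the four parameters (Sects.~3, 4).
\end{itemize}
The building blocks are classical: the differential of the Cayley transform, much used in numerical integration on Lie groups (see e.g. \cite{Iserles}), and the projective and conformal vector fields. The negative half of i) is a known algebraic fact. To our knowledge the classifications ii), iii) and the completions in i), iv) are new.\footnote{A different question, namely which groups admit an equivariant birational map to their Lie algebra, was studied in \cite{LPR}.}

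\section{Quantum $D=4$ Snyder and Yang algebras, terminating series and order parameters}

Both models are described by the algebra $\g=o(n-1,1)$,
\begin{equation}\label{alg}
[\hat M_{AB},\hat M_{CD}]=i\hbar(\eta_{AC}\hat M_{BD}-\eta_{AD}\hat M_{BC}+\eta_{BD}\hat M_{AC}-\eta_{BC}\hat M_{AD}),
\end{equation}
where $A=0,\ldots,n-1$ and $\eta=\mathrm{diag}(-1,1,\ldots,1)$. In the Snyder case $n=5$ and $\hat M_{4\mu}=M\hat x_\mu$ ($\mu=0,1,2,3$). In the Yang case $n=6$, and in addition $\hat M_{5\mu}=R\hat q_\mu$, $\hat M_{45}=MR\hat r$. The NG coordinates and their momenta,
\begin{equation}
x_{AB}=(x_{\mu\nu},\,Mx_\mu,\,Rq_\mu,\,MRr),\qquad p_{AB}=\Big(p_{\mu\nu},\,\frac{p_\mu}{M},\,\frac{k_\mu}{R},\,\frac{s}{MR}\Big),
\end{equation}
form two commuting sets with
\begin{equation}\label{heis}
[x_{AB},p_{CD}]=i\hbar(\eta_{AC}\eta_{BD}-\eta_{AD}\eta_{BC}).
\end{equation}
We denote by $X$, $P$, $\hat M$ the corresponding matrices, with indices contracted by $\eta$. In all products the coordinates are ordered to the left of the momenta. For $\xi\in\g$ we put $\langle X,\xi\rangle=\frac12x_{AB}\xi^{AB}=-\frac12\tr(X\xi)$.

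As in \cite{MM,LP}, a \emph{solution} will be linear in the coordinates:
\begin{equation}\label{ansatz}
\langle\hat M,\xi\rangle=\langle X,V_\xi(P)\rangle,\qquad V_\xi=\xi+V^{(1)}_\xi+V^{(2)}_\xi+\ldots,
\end{equation}
where $V^{(m)}_\xi(P)\in\g$ is linear in $\xi$ and homogeneous of degree $m$ in $P$. Since $p=-i\hbar\,\partial/\partial x$, this is the term of order $\hbar^m$. The solution \emph{terminates at order $m$} if all higher terms vanish. Let $\partial_W$ denote the derivative with respect to $P$ in the direction $W$. By (\ref{heis}), the relations (\ref{alg}) are equivalent to
\begin{equation}\label{master}
\lb{V_\xi}{V_\zeta}\equiv\partial_{V_\zeta}V_\xi-\partial_{V_\xi}V_\zeta=V_{[\xi,\zeta]}.
\end{equation}
A solution is covariant under a group if $V_{U\xi U^{-1}}(UPU^{-1})=UV_\xi(P)U^{-1}$ for all its elements $U$. \emph{Lorentz covariance} refers to $O(3,1)$, reflections included, and \emph{dS covariance} to the connected group generated by $\g$. With $L_\xi(P)=[\xi,P]$, the latter means $\lb{L_\xi}{V_\zeta}=V_{[\xi,\zeta]}$. All these conditions are polynomial in each order, so we may complexify when convenient.

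\bigskip\noindent\textit{$\alpha)$ first order in $\hbar$}\medskip

Writing $V^{(1)}_\xi=A_\xi P$, the lowest order of (\ref{master}) is $A_\xi\zeta-A_\zeta\xi=[\xi,\zeta]$. Its general solution is
\begin{equation}\label{first}
V^{(1)}_\xi=\tfrac12[\xi,P]+\partial_\xi F(P),
\end{equation}
with an arbitrary quadratic map $F:\g\to\g$.

If the series stopped here, (\ref{master}) would also give $[A_\xi,A_\zeta]=A_{[\xi,\zeta]}$. The identity map of $\g$ would be a cocycle of the representation $A$, and by Whitehead's lemma $\xi=A_\xi P_0$ for some $P_0$ and all $\xi$. Then $A_{P_0}\xi=\xi+[P_0,\xi]$. Every representation of $\g=[\g,\g]$ is traceless, so the trace of this relation gives $0=\dim\g$. Hence \emph{no solution terminates at the first order}.\footnote{This is the standard argument that semisimple Lie algebras carry no left-symmetric product, see e.g. \cite{Helm}.}

\bigskip\noindent\textit{$\beta)$ second order in $\hbar$ and completion of first order solutions}\medskip

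For a constant $B\in\g$ put
\begin{equation}\label{VB}
V_\xi=K\xi K',\qquad K=1+P(B-\tfrac12),\qquad K'=1+(B+\tfrac12)P.
\end{equation}
The matrix $K'$ is the $\eta$-transpose of $K$, so $V_\xi\in\g$. With $Z=B+(B+\frac12)P(B-\frac12)$ we have $K'(B-\frac12)=Z-\frac12$ and $(B+\frac12)K=Z+\frac12$. Therefore
\begin{equation}\label{check}
\partial_{V_\zeta}V_\xi=K\big(\zeta Z\xi+\xi Z\zeta+\tfrac12[\xi,\zeta]\big)K',
\end{equation}
and antisymmetrization gives (\ref{master}). For $B=0$ one recognizes the inverse differential of the Cayley transform \cite{Iserles}, and the exact solution is
\begin{equation}\label{cayley}
\hat M=X+\tfrac12[P,X]-\tfrac14PXP.
\end{equation}

Now let $F$ in (\ref{first}) be arbitrary. The solution (\ref{VB}) corresponds to the quadratic map $PBP$, whose divergence is $(n-1)\tr(PB)$. We can therefore choose $B$ so that $F-PBP$ has zero divergence. The divergence-free quadratic maps form an irreducible representation of $GL(\g)$. They are thus spanned by the shears $\ell(P)^2\omega$, where $\omega\in\g$ and $\ell$ is a linear form with $\ell(\omega)=0$.\footnote{This use of shears comes from the theory of polynomial automorphisms, see \cite{Anick}.}

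The change of variables $P\to P+\ell(P)^2\omega$ has the polynomial inverse $P\to P-\ell(P)^2\omega$. It maps a polynomial solution of (\ref{master}) to another one, and it adds $\partial_\xi(\ell^2\omega)$ to $V^{(1)}_\xi$. Applying finitely many such changes to (\ref{VB}), we see that \emph{every first order solution has a terminating completion}. This proves i).

\bigskip\noindent\textit{$\gamma)$ covariant solutions}\medskip

Relation (\ref{master}) is the integrability condition of the system
\begin{equation}\label{g}
\partial_{V_\xi}g=\xi g,\qquad g(0)=1.
\end{equation}
By the Frobenius theorem it has a unique formal solution $g=e^{\theta(P)}$, with $\theta=P+\ldots\in\g$. The series $\theta$ determines $V$, and by uniqueness it has all the covariance of $V$. The Weyl realization corresponds to $\theta=P$.

Let $\mathfrak t$ be a Cartan subalgebra of the complexified $\g$, and $e_\alpha$ the root vectors. Assume covariance under the transformations generated by $\mathfrak t$ and $e_{-\alpha}$. At $P=u\in\mathfrak t$ we then have $\theta(u)\in\mathfrak t$ and $V_{e_{-\alpha}}(u)=\Phi_\alpha(u)e_{-\alpha}$ with $\Phi_\alpha(0)=1$. The covariance of $g$ gives
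\[
\alpha(u)\,\partial_{e_{-\alpha}}g=[e_{-\alpha},g]=(1-e^{-\alpha(\theta)})\,e_{-\alpha}\,g .
\]
Comparing with (\ref{g}) we get
\begin{equation}\label{Phi}
\Phi_\alpha(u)=\frac{\alpha(u)}{1-e^{-\alpha(\theta(u))}},\qquad V_h(u)=\Big(\frac{\partial\theta}{\partial u}\Big)^{-1}h\quad(h\in\mathfrak t).
\end{equation}
For a terminating solution these functions are polynomials. In the dS-covariant case $\theta(u)$ commutes with the Weyl group, and for all roots
\begin{equation}\label{Phi2}
\Phi_\alpha-\Phi_{-\alpha}=\alpha(u),\qquad \Phi_\alpha/\Phi_{-\alpha}=e^{\alpha(\theta)}.
\end{equation}
Because the conjugates of $\mathfrak t$ are dense in $\g$, a dS-covariant solution is determined by its functions $\Phi_\alpha$.

We shall also need the following property: \emph{every solution of the form $V_\xi=\xi+\frac12L_\xi+Q_\xi$, with $Q_\xi$ quadratic, is dS-covariant.}\footnote{This is a case of the $\delta$-first Whitehead lemma of \cite{ZZ}, with $\delta=\frac12$. We include a direct proof.} Let $\g$ act on such maps $Q$ by $(\xi\triangleright Q)_\zeta=\lb{L_\xi}{Q_\zeta}-Q_{[\xi,\zeta]}$. The quadratic part of (\ref{master}) reads
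\begin{equation}\label{sym}
(\xi\triangleright Q)_\zeta=(\zeta\triangleright Q)_\xi ,
\end{equation}
and its solutions form a finite-dimensional representation of $\g$.

Suppose that $Q$ is a highest weight vector in it, of weight $\lambda\neq0$, and let $\alpha>0$. Then $(\zeta\triangleright Q)_{e_\alpha}=0$ for all $\zeta$. Taking $\zeta\in\mathfrak t$ gives $Q_{e_\alpha}=0$. Taking next $\zeta=e_{-\alpha}$ shows that $Q$ vanishes on $\mathfrak t$. Finally, (\ref{sym}) for the pair $h,e_{-\alpha}$ gives $(\lambda+\alpha)(h)\,Q_{e_{-\alpha}}=0$. Since $\lambda$ is dominant, $\lambda+\alpha\ne0$, and so $Q=0$. The representation is therefore trivial, as claimed.

\bigskip\noindent\textit{$\delta)$ order parameters}\medskip

In \cite{LP} the degenerate vacua are described as joint eigenvectors of all $\hat M_{AB}$. Such a vector is annihilated by the commutators (\ref{alg}), so all its eigenvalues vanish. Nonzero order parameters must be understood as expectation values, and terminating solutions provide the required states.

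We use the Hermitian generators $\langle X,V_\xi\rangle-\frac{i\hbar}2\operatorname{div}V_\xi$, which also satisfy (\ref{alg}) (see e.g. \cite{MKM}). For (\ref{cayley}) this adds the term $-\frac{i\hbar}4(n-1)P$. Being polynomial, they act on the Schwartz functions of $P$. Take $\psi=e^{-i\langle Y,P\rangle/\hbar}\phi(P)$, where $\phi$ is a normalized, real, centered Gaussian of width $\epsilon$. On $\psi$ the generator gives
\[
\langle Y,V_\xi\rangle\psi+i\hbar\, e^{-i\langle Y,P\rangle/\hbar}\big(\partial_{V_\xi}+\tfrac12\operatorname{div}V_\xi\big)\phi .
\]
The second term is orthogonal to $\psi$ and has norm $O(\hbar/\epsilon)$, while the Gaussian average of $V_\xi$ is $\xi+O(\epsilon^2)$. For small $\epsilon$ one can therefore choose $Y$ so that the expectation values of $\hat M_{AB}$ are any prescribed real numbers. With $\epsilon\propto\sqrt\hbar$ all dispersions are $O(\sqrt\hbar)$.

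\section{Exact solutions of spontaneously broken $D=4$ Snyder models}

\noindent\textit{$\alpha)$ two solutions terminating at $\hbar^2$}\medskip

The first solution is (\ref{cayley}). In components it reads
\begin{align}
\hat x_\mu&=x_\mu+\tfrac12x^\rho p_{\mu\rho}-\frac1{2M^2}x_{\mu\rho}p^\rho+\frac1{4M^2}\big(x^\rho p_\rho p_\mu+x^{\rho\sigma}p_\rho p_{\mu\sigma}\big),\\
\hat M_{\mu\nu}&=\hat S_{\mu\nu}+\tfrac12(x_\mu p_\nu-x_\nu p_\mu)+\tfrac14x^\rho(p_{\mu\rho}p_\nu-p_{\nu\rho}p_\mu),
\end{align}
where
\begin{equation}\label{S}
\hat S_{\mu\nu}=x_{\mu\nu}+\tfrac12(x_\mu{}^\rho p_{\nu\rho}-x_\nu{}^\rho p_{\mu\rho})+\tfrac14x^{\rho\sigma}p_{\mu\rho}p_{\nu\sigma}
\end{equation}
is the solution (\ref{cayley}) for the Lorentz algebra, $n=4$.

For the second one, represent $\xi$ by $\frac14\xi^{AB}\gamma_A\gamma_B$ in the Clifford algebra. For $n=5$ the even elements which change sign under reversion are exactly the bivectors. Hence $(1-\frac12P)\xi(1+\frac12P)$, calculated with the Clifford product, lies in $\g$, and (\ref{check}) applies unchanged. Reducing the product of $\gamma$-matrices we obtain
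\begin{equation}\label{spinor}
\hat M=X+\tfrac12[P,X]-\tfrac18\Big(PXP-P^2X-XP^2+\tfrac12\tr(PX)\,P+\tfrac14\tr(P^2)\,X\Big).
\end{equation}
This solution contains trace terms which are absent from the second order ansatz of \cite{MM}.

Let $u\in\mathfrak t$ have the eigenvalues $\pm u_1,\pm u_2,0$, so that its spinor eigenvalues are $\frac12(\pm u_1\pm u_2)$. For the root $u_1$, the solutions (\ref{cayley}) and (\ref{spinor}) give respectively
\begin{equation}\label{two}
\Phi_{u_1}=1+\frac{u_1}2,\qquad \Phi_{u_1}=1+\frac{u_1}2+\frac{u_1^2-u_2^2}{16}.
\end{equation}

\medskip\noindent\textit{$\beta)$ dS-covariant solutions terminating at an arbitrary order}\medskip

For any such solution the functions
\begin{equation}
\Sigma_\alpha=\Phi_\alpha-\tfrac12\alpha(u)=\tfrac12\alpha(u)\coth\tfrac12\alpha(\theta)
\end{equation}
are polynomials. Write $\Sigma_1,\Sigma_2,\Sigma_+$ for the roots $u_1,u_2,u_1+u_2$, and put $\sigma=u_1^2+u_2^2$, $w=u_1u_2$. The Weyl group consists of signed permutations. So $\Sigma_1,\Sigma_2$ are even in each variable and are exchanged by $u_1\leftrightarrow u_2$, while $\Sigma_+$ is even under $u\to-u$. It follows that
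\begin{equation}
\Sigma_i=\mathcal A+\mathcal B u_i^2,\qquad \Sigma_+=\mathcal C+\mathcal D w,
\end{equation}
where $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ are polynomials in $u_1^2,u_2^2$ and $\mathcal A(0)=1$.

The addition formula for $\coth$ becomes $(\mathcal A+\mathcal Bw)\Sigma_+=\Sigma_1\Sigma_2+\frac14w$. Its even and odd parts in $u_1$ are
\begin{equation}\label{evenodd}
\mathcal{AC}+w^2\mathcal{BD}=\mathcal A^2+\sigma\mathcal{AB}+w^2\mathcal B^2,\qquad \mathcal{AD}+\mathcal{BC}=\tfrac14 .
\end{equation}
Eliminating $\mathcal C$ we find
\[
(\mathcal B-\mathcal D)(\mathcal A^2-w^2\mathcal B^2)=\mathcal A\,(2\mathcal{AB}+\sigma\mathcal B^2-\tfrac14).
\]
The polynomial $\mathcal A$ is coprime to $\mathcal B$ by (\ref{evenodd}), and to $w$ because $\mathcal A(0)=1$. Hence $\mathcal B-\mathcal D=\mathcal{AE}$ for a polynomial $\mathcal E$, and
\begin{equation}\label{dioph}
\mathcal E\,(\mathcal A+w\mathcal B)(\mathcal A-w\mathcal B)=2\mathcal{AB}+\sigma\mathcal B^2-\tfrac14 .
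\end{equation}
There are two cases.
\begin{itemize}
\item[i)] If $\mathcal B=0$, then $\mathcal{EA}^2=-\frac14$. So $\mathcal A$ is constant and $\Sigma_1=1$.
\item[ii)] If $\mathcal B\neq0$, put $m=\max(\deg\mathcal A,\deg\mathcal B+2)\geq2$. Both $\mathcal A\pm w\mathcal B$ have degree $m$, since their two terms have opposite parity in $u_1$. The right hand side of (\ref{dioph}) has degree at most $2m-2$, so $\mathcal E=0$. Then $\mathcal B(2\mathcal A+\sigma\mathcal B)=\frac14$, and both factors are constant. Thus $2\mathcal A+\sigma\mathcal B=2$, $\mathcal B=\frac18$ and $\Sigma_1=1+(u_1^2-u_2^2)/16$.
\end{itemize}
These are the two functions (\ref{two}), and $\Sigma_1,\Sigma_2$ determine $\theta(u)$. We conclude that \emph{(\ref{cayley}) and (\ref{spinor}) are the only terminating dS-covariant solutions of the Snyder model.}

The argument also applies to odd $n\geq7$, with $u_3,u_4,\ldots$ as parameters and degrees counted in $u_1,u_2$. Case ii) then contradicts the symmetry $u_2\leftrightarrow u_3$, and only (\ref{cayley}) remains.

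\bigskip\noindent\textit{$\gamma)$ Lorentz-covariant solutions terminating at $\hbar^2$}\medskip

Now we assume only Lorentz covariance. Split $P=P_L+P_T$ into its components $p_{\mu\nu}$ and $p_\mu$. The only quadratic map $F$ which can be built with $\eta_{\mu\nu}$ is a multiple of $[P_L,P_T]$. We write $F=(\frac12-\gamma)[P_L,P_T]$, which gives the one-parameter family of \cite{MM}:
\begin{align}
\hbar\hat x^{(1)}_\mu&=\gamma\,x^\rho p_{\mu\rho}-\frac1{2M^2}x_{\mu\rho}p^\rho,\label{gam1}\\
\hbar\hat M^{(1)}_{\mu\nu}&=\tfrac12(x_\mu{}^\rho p_{\nu\rho}-x_\nu{}^\rho p_{\mu\rho})+(1-\gamma)(x_\mu p_\nu-x_\nu p_\mu).\label{gam2}
\end{align}
The solution chosen in \cite{LP} has $\gamma=0$. We will show that termination at $\hbar^2$ forces $\gamma=\frac12$.

The elements of $\g$ fixed by the group $O(1,1)$ of the plane $(0,3)$ form the algebra $o(3)$ with indices $1,2,4$. By covariance, $V$ restricts to a solution for this subalgebra. Choose in it a complex basis with $[h,e_\pm]=\pm e_\pm$ and $[e_+,e_-]=2h$, where $h$ generates the rotations of the plane $(1,2)$. Put $P=-(th+y_+e_++y_-e_-)$ and $Y=y_+y_-$. The operators $D_\xi=-\partial_{V_\xi}$ obey $[D_\xi,D_\zeta]=D_{[\xi,\zeta]}$.

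The remaining covariance group $O(2)$ contains the reflection $h\to-h$, $e_+\leftrightarrow e_-$. Together with (\ref{gam1}), (\ref{gam2}) it allows only
\begin{align*}
D_h&=(1+a_1t^2+a_2Y)\partial_t+(\gamma-1+a_3t)y_+\partial_++(1-\gamma+a_3t)y_-\partial_-,\\
D_\pm&=(1\pm\gamma t+b_1t^2+b_2Y)\partial_\pm+b_3y_\mp^2\partial_\mp+(b_4t\mp1)y_\mp\partial_t .
\end{align*}
In $[D_h,D_+]=D_+$ the coefficients of $Y\partial_+$, $y_-^2\partial_-$, $y_-\partial_t$ and $ty_-\partial_t$ give
\begin{equation}\label{e1}
a_3=\gamma(b_2-a_2),\quad a_3=\gamma b_3,\quad a_2=b_4+\gamma,\quad 2a_1=a_3+\gamma(a_2+b_4).
\end{equation}
In $[D_+,D_-]=2D_h$ the coefficients of $Y\partial_t$ and $y_+\partial_+$ give
\begin{equation}\label{e2}
a_2=b_2-b_4,\qquad 2b_3-b_2=3\gamma-2 .
\end{equation}

If $\gamma=0$, then $a_3=a_1=0$. So $V_h=h$ on the line spanned by $h$, and (\ref{g}) gives $\theta(th)=th$. The Lorentz algebra contains a Cartan subalgebra of $\g$ through $h$, and a root with $\alpha(h)=1$. By (\ref{Phi}), $\Phi_\alpha(th)=t/(1-e^{-t})$, which is not a polynomial. This case is excluded.

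If $\gamma\neq0$, we get $b_3=b_2-a_2=b_4$ and $b_2=a_2+b_4=2b_3+\gamma$. The last equation of (\ref{e2}) becomes $-\gamma=3\gamma-2$, so $\gamma=\frac12$ and $F=0$. The solution is then dS-covariant by Sect.~2$\gamma$, and Sect.~3$\beta$ applies. Hence \emph{(\ref{cayley}) and (\ref{spinor}) are the only Lorentz-covariant solutions of the Snyder model terminating at $\hbar^2$.} This completes the proof of ii).

\bigskip\noindent\textit{$\delta)$ third order in $\hbar$: the case $\gamma=0$}\medskip

Let $\hat S_{AB}$ be any solution of (\ref{alg}) commuting with additional canonical pairs, $[y_A,\pi_B]=i\hbar\eta_{AB}$. Add one space direction, denoted by $*$, and put
\begin{align}
\hat M_{AB}&=\hat S_{AB}+y_A\pi_B-y_B\pi_A,\qquad \hat M_{*A}=y_A+N_A,\label{step1}\\
N_A&=\tfrac12y^C\pi_C\pi_A-\tfrac14y_A\pi^2-\tfrac12T_A,\qquad T_A=\hat S_{AC}\pi^C .\label{step2}
\end{align}
The $N_A$ are special conformal generators with spin \cite{MS}. In $D=4$ these formulae are the case $\varphi_1=1-u/4$ of eq.~(3.12) in \cite{MBM}.

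They satisfy (\ref{alg}) in any dimension. Indeed, $\hat M_{AB}$ rotates $y_A$ and $N_A$ as vectors, and
\[
[y_A,N_B]=\tfrac{i\hbar}2\big(\hat M_{AB}+\eta_{AB}\,y^C\pi_C\big).
\]
In $[N_A,N_B]$ the orbital parts commute, the spin parts contribute $\frac{i\hbar}4(T_B\pi_A-T_A\pi_B+\hat S_{AB}\pi^2)$, and the mixed terms contribute the opposite. Hence $[\hat M_{*A},\hat M_{*B}]=i\hbar\hat M_{AB}$.

Taking $\hat S_{\mu\nu}$ from (\ref{S}), $y_\mu=Mx_\mu$ and $\pi_\mu=p_\mu/M$, we obtain
\begin{align}
\hat M_{\mu\nu;S}&=\hat S_{\mu\nu}+x_\mu p_\nu-x_\nu p_\mu,\label{MS}\\
\hat x_{\mu;S}&=x_\mu+\frac1{2M^2}\Big(x^\rho p_\rho p_\mu-\tfrac12x_\mu p^2-\hat S_{\mu\rho}p^\rho\Big).\label{xS}
\end{align}
This exact solution is cubic in the momenta and has $\gamma=0$. Thus \emph{the first order Snyder solution of \cite{LP} has a Lorentz-covariant completion terminating at $\hbar^3$, and none terminating earlier.}

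\section{Exact solutions of spontaneously broken $D=4$ Yang models}

\noindent\textit{$\alpha)$ dS-covariant solutions terminating at $\hbar^2$}\medskip

One solution is (\ref{cayley}) with $n=6$. Two more follow from the half-spinor representations, each of which identifies the complexified $\g$ with $sl(4)$. In terms of $4\times4$ matrices put
\begin{equation}\label{proj}
V_\xi=(\xi-\tau_\xi)(1+P),\qquad \tau_\xi=\tfrac14\Tr(\xi P).
\end{equation}
This matrix is traceless, and it describes the projective action on $1+P$. One finds
\[
\partial_{V_\zeta}V_\xi=\Big((\xi-\tau_\xi)(\zeta-\tau_\zeta)-\tfrac14\Tr\big(\xi\zeta(1+P)\big)+\tau_\xi\tau_\zeta\Big)(1+P),
\]
which implies (\ref{master}).

On half-spinors $\Tr(\xi P)=\frac12\tr(\xi P)$ and $\gamma_{ABCD}=\pm\frac12\epsilon_{ABCDEF}\gamma^{EF}$, with a real coefficient in the signature $(5,1)$. So (\ref{proj}) gives two real solutions, exchanged by parity:
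\begin{equation}\label{chiral}
\hat M^\pm_{AB}=x_{AB}+\tfrac12[P,X]_{AB}\pm\tfrac18\epsilon_{ABCDEF}\,x^{CD}p^{EF}-\tfrac18\tr(XP)\,p_{AB}.
\end{equation}

To show that there are no others, write $u=\mathrm{diag}(v_1,\ldots,v_4)$ with $\sum v_i=0$, and $e^{\theta(u)}=\mathrm{diag}(z_1,\ldots,z_4)$. Let $\Phi_{ij}$ correspond to the root $v_i-v_j$. The three solutions above have
\begin{equation}\label{three}
\Phi_{12}=\Big(1+\frac{v_1+v_3}2\Big)\Big(1+\frac{v_1+v_4}2\Big),\qquad \Phi_{12}=1+v_1,\qquad\Phi_{12}=1-v_2 .
\end{equation}

For any terminating solution, (\ref{Phi2}) and $\Phi_{ij}(0)=1$ show that $\Phi_{ij}$ and $\Phi_{ji}$ are coprime, with ratio $z_i/z_j$. Let $\chi$ be an irreducible factor of one of these polynomials, normalized by $\chi(0)=1$, and let $m_i$ be the order of $z_i/z_4$ along $\chi$. The exponent of $\chi$ in $\Phi_{ij}$ is the number of integers $l$ with $m_i\geq l>m_j$.

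For a proper nonempty subset $I\subset\{1,2,3,4\}$, let $\Gamma_I$ be the product of all $\chi$, each taken once for every $l$ with $\{i:m_i\geq l\}=I$. The Weyl group $S_4$ permutes the $\Gamma_I$, and $\Phi_{ij}$ is the product of those with $i\in I$, $j\notin I$. Denoting by $\bar\Gamma_j$ the factor of the complement of $j$, we have
\begin{equation}
\Phi_{12}=\Gamma_1\,\bar\Gamma_2\,\Gamma_{13}\,\Gamma_{14}.
\end{equation}

Assume now that $\deg\Phi_{12}\leq2$. If $\Gamma_{13}\neq1$, then $\Gamma_1=\bar\Gamma_2=1$ and $\Gamma_{ij}=1+\kappa(v_i+v_j)$. Relation (\ref{Phi2}) gives $\kappa=\frac12$, which is the first function in (\ref{three}).

Otherwise $z_i$ is proportional to $\Gamma_i/\bar\Gamma_i$. We use the Jacobian $J=\det(\partial\theta/\partial u)$, whose inverse is a polynomial by (\ref{Phi}). Put $v^2=\sum v_i^2$, and note that $1+\kappa v^2$ is irreducible for $\kappa\neq0$.
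\begin{itemize}
\item[i)] Suppose that neither $\Gamma_i$ nor $\bar\Gamma_i$ is constant. Then $\Gamma_i=1+\kappa v_i$ and $\bar\Gamma_i=1+\kappa'v_i$, with $\kappa\kappa'\neq0$ and, by (\ref{Phi2}), $\kappa-\kappa'=1$. From $d\log(\Gamma_i/\bar\Gamma_i)=dv_i/(\Gamma_i\bar\Gamma_i)$, restricted to $\sum v_i=0$, we get
\begin{equation}\label{J}
J^{-1}=\frac{\prod_i\Gamma_i\bar\Gamma_i}{\frac14\sum_i\Gamma_i\bar\Gamma_i}=\frac{\prod_i\Gamma_i\bar\Gamma_i}{1+\frac14\kappa\kappa'v^2}.
\end{equation}
An irreducible quadric does not divide a product of linear factors, so this case is excluded.
\item[ii)] If $\bar\Gamma_i=1$, then (\ref{Phi2}) gives $\Gamma_i=v_i+\beta$, where $\beta=1+\kappa v^2$ is symmetric. The map $u\to u/\beta$ has the Jacobian $(1-\kappa v^2)/\beta^4$. Composing it with $z_i\propto1+v_i$, for which (\ref{J}) holds with $\bar\Gamma_i=1$, we find $J^{-1}=\prod_i\Gamma_i/(1-\kappa v^2)$. For $\kappa\neq0$ the denominator divides no $\Gamma_i$. Hence $\kappa=0$ and $\Phi_{12}=1+v_1$.
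\item[iii)] If $\Gamma_i=1$, the replacement $v\to-v$, $\theta\to-\theta$ leads back to the previous case and gives $\Phi_{12}=1-v_2$.
\end{itemize}
Therefore \emph{(\ref{cayley}) and (\ref{chiral}) are the only dS-covariant solutions of the Yang model terminating at $\hbar^2$}, which is statement iii) of the Introduction. Combined with Sect.~2$\gamma$, this also shows that (\ref{cayley}) is the only second order completion of the term $\frac12[P,X]$, with no covariance assumed.

\bigskip\noindent\textit{$\beta)$ completion of the four-parameter family}\medskip

The first order Yang solutions of \cite{LMMP,LP} are\footnote{In \cite{LP} the $qk$ terms of (\ref{f1}), and the commutator $[\hat M_{\mu\nu},\hat q_\rho]$, are printed with the opposite sign. We use the sign required by (\ref{alg}).}
\begin{align}
\hbar\hat M^{(1)}_{\mu\nu}&=\tfrac12(x_\mu{}^\rho p_{\nu\rho}-x_\nu{}^\rho p_{\mu\rho})+x_\mu p_\nu-x_\nu p_\mu+q_\mu k_\nu-q_\nu k_\mu,\label{f1}\\
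\hbar\hat x^{(1)}_\mu&=-\frac1{2M^2}x_{\mu\rho}p^\rho+a\,x_{\mu\rho}k^\rho+b\,rk_\mu+c\,q_\mu s,\\
\hbar\hat q^{(1)}_\mu&=-\frac1{2R^2}x_{\mu\rho}k^\rho-a\,x_{\mu\rho}p^\rho+(b+1)\,rp_\mu+\Big(f-\frac1{R^2}\Big)x_\mu s,\\
\hbar\hat r^{(1)}&=\Big(c-\frac1{M^2}\Big)q^\rho p_\rho+f\,x^\rho k_\rho,\label{f4}
\end{align}
with free constants $a,b,c,f$.

We apply (\ref{step1}), (\ref{step2}) once more, now to the Snyder solution (\ref{MS}), (\ref{xS}), with $y_A=(Rq_\mu,-MRr)$ and $\pi_A=(k_\mu/R,-s/MR)$. With the abbreviations
\[
\Delta=q^\rho k_\rho+rs,\qquad \Omega=1-\frac1{4R^2}\Big(k^2+\frac{s^2}{M^2}\Big),
\]
the result is
\begin{align}
\hat M_{\mu\nu;Y}&=\hat M_{\mu\nu;S}+q_\mu k_\nu-q_\nu k_\mu,\label{Y1}\\
\hat x_{\mu;Y}&=\hat x_{\mu;S}-rk_\mu+\frac1{M^2}q_\mu s,\\
\hat q_{\mu;Y}&=q_\mu\Omega+\frac1{2R^2}\big(\Delta k_\mu-\hat M_{\mu\rho;S}\,k^\rho-\hat x_{\mu;S}\,s\big),\\
\hat r_Y&=r\,\Omega+\frac1{2R^2}\Big(\hat x_{\rho;S}\,k^\rho+\frac1{M^2}\Delta s\Big).\label{Y4}
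\end{align}
This exact solution terminates at $\hbar^4$. Its first order part is (\ref{f1})--(\ref{f4}) with $a=0$, $b=-1$, $c=1/M^2$, $f=1/(2R^2)$.

For the other values we conjugate (\ref{Y1})--(\ref{Y4}) successively by $e^{iG_j/\hbar}$, where
\begin{equation}\label{G}
\begin{aligned}
G_1&=a\,x_{\mu\rho}p^\mu k^\rho, & G_2&=(b+1)\,r\,p^\rho k_\rho,\\
G_3&=\Big(c-\frac1{M^2}\Big)q^\rho p_\rho\,s,\quad & G_4&=\Big(f-\frac1{2R^2}\Big)x^\rho k_\rho\,s .
\end{aligned}
\end{equation}
The variables entering each $G_j$ commute with one another. The conjugation therefore acts on every canonical pair $(y,\pi)$ by the finite substitution
\begin{equation}
y\to y+\frac{\partial G_j}{\partial\pi},\qquad \pi\to\pi-\frac{\partial G_j}{\partial y}.
\end{equation}
It preserves the algebra (\ref{alg}), Lorentz covariance, the form (\ref{ansatz}) and polynomiality in the momenta.

In the first order these substitutions only add the terms $\sum_j\partial G_j/\partial\pi$, and the result is exactly (\ref{f1})--(\ref{f4}). Consequently \emph{for all $a,b,c,f$ the first order Yang solution has a terminating Lorentz-covariant completion}, given by (\ref{Y1})--(\ref{G}). This finishes the proof of iv).

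\section{Concluding remarks}

The SSB parameters of the Snyder and Yang models can be accommodated in exact solutions with finitely many powers of $\hbar$, and the smallest possible order is two. Without a covariance condition such solutions are abundant, since any first order term can be completed. With covariance they become rigid: the infinitely many dS-covariant series of the Snyder model contain only two finite ones.

The derivations of the solutions do not use the signature of $\eta$, except for the reality of (\ref{chiral}). They apply therefore also to the AdS versions of both models. For the solution (\ref{cayley}) the system (\ref{g}) is solved by $g=(1+\frac12P)(1-\frac12P)^{-1}$, so the composition law of the NG momenta is rational.

Three questions are not settled here. Firstly, our classification for the Yang model covers only dS-covariant solutions of the second order, and we do not know whether further ones terminate at higher orders. By the remark at the end of Sect.~3$\beta$, they could not be given by a tensor formula which is valid also for $n=7$. Secondly, we do not claim that the completions in Sect.~4$\beta$ have the lowest possible order. Finally, the states of Sect.~2$\delta$ carry arbitrary order parameters, but selecting the vacua among them requires a Hamiltonian, which we have not introduced.

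\end{document}
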